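\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{problem}{Problem}
\newtheorem{question}[problem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\rr}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\C}{\mathfrak C}
\newcommand{\Q}{\mathbb Q}
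\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{\oplus}
\newcommand{\Meq}{M^{\mathrm{eq}}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\bdd}{bdd}

\title[Coarser topologies on automorphism groups]{Coarser topologies on automorphism groups of generalized Urysohn spaces and of simple structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22A05, 22F50 (primary), 03C15, 03C45 (secondary)}

\begin{document}

\begin{abstract}
We determine all group topologies coarser than the pointwise stabilizer topology on the isometry group of a Urysohn space over an arbitrary distance monoid, and on the automorphism group of an arbitrary simple $\omega$-categorical structure. The first result disproves a conjecture of Ghadernezhad and de la Nuez Gonz\'alez and establishes a corrected form of it.
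\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Minimality}
Let $G$ be a permutation group. The pointwise stabilizers $G_A$ of finite sets are a base at the identity for the \emph{standard topology} $\tau_{st}$. If $A$ ranges only over the finite subsets of an invariant set $X$, one obtains a coarser group topology $\tau_{st}^X$. Topologies are not assumed to be Hausdorff in this paper.

\begin{defn}
A Hausdorff group topology is \emph{minimal} if no strictly coarser group topology is Hausdorff.
\end{defn}

Minimality was proved for the infinite symmetric group by Gaughan \cite{Gau}, for the isometry group of the Urysohn sphere by Uspenskij \cite{Usp}, and for automorphism groups of stable $\omega$-categorical structures by Ben Yaacov and Tsankov \cite{BT}. Dikranjan and Megrelishvili \cite[Question 2.3]{DM} asked which oligomorphic groups are minimal. Ghadernezhad and de la Nuez Gonz\'alez \cite{GN} proposed a finer problem.

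\begin{problem}\label{prob}
Given a sufficiently homogeneous structure $\M$, find all group topologies on $\Aut(\M)$ that are coarser than $\tau_{st}$.
\end{problem}

They solved it for limits of free amalgamation classes, for some generalized Urysohn spaces and for some simple structures. (We refer to the arXiv version of \cite{GN} throughout.) Here we solve it for all generalized Urysohn spaces and for all simple $\omega$-categorical structures.

\subsection*{Generalized Urysohn spaces}
Let $\rr=(R,0,\leq,\op)$ be a distance monoid in the sense of Conant \cite{Con}, let $\U$ be an $\rr$-Urysohn space and put $G=\Isom(\U)$. The definitions are recalled in Section \ref{sec-ury}. For a submonoid $S$ of $\R^{\geq0}$ and $b\in S_{>0}\cup\{\infty\}$, let $\mathcal S_b$ be $S\cap[0,b]$ with addition truncated at $b$.

For archimedean $\rr$, Theorem C of \cite{GN} identifies the coarsest non-trivial group topology below $\tau_{st}$. When $\rr=\mathcal S_b$ and $S$ is the non-negative part of a dense subgroup of $\R$, Theorem D of \cite{GN} shows that there are exactly four group topologies coarser than $\tau_{st}$. One of them is the topology $\tau_m$ of pointwise convergence for the metric. For general $\rr$, Section 8 of \cite{GN} attaches a topology $\tau_f$ to each \emph{modulus of continuity} $f$, and conjectures that there are no other group topologies below $\tau_{st}$.

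The topologies $\tau_f$ are generated by conditions $d(u,gv)\leq r$. The correct statement needs conditions $d(u,gv)\in L$, where $L$ is a \emph{cut}, that is, a non-empty initial segment of $R$. Put
\[
N_{u,v}(L)=\{g\in G\mid d(u,gv)\in L\}.
\]
For cuts $K,L$, let $K\op L$ be the cut generated by $\{s\op t\mid s\in K,\ t\in L\}$. We identify $r\in R$ with the \emph{principal} cut $[0,r]$. A \emph{triangle} is a triple in $R$ in which each entry is at most the sum of the other two.

\begin{defn}\label{def-mod}
A \emph{cut modulus} assigns to each $r\in R$ a non-empty family $F(r)$ of cuts, closed under passing to larger cuts, in such a way that:
\begin{enumerate}[(M1)]
\item every cut in $F(r)$ contains $r$;
\item if $(r,s,t)$ is a triangle and $L\in F(t)$, then $s\op L\in F(r)$;
\item if $L\in F(r)$, then $K\op K'\subseteq L$ for some triangle $(r,s,t)$ and some $K\in F(s)$, $K'\in F(t)$.
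\end{enumerate}
It is \emph{principal} if every cut $L\neq R$ in $F(r)$ contains a principal cut that belongs to $F(r)$.
\end{defn}

\newcommand{\textA}{Let $\rr$ be any distance monoid, $\U$ any $\rr$-Urysohn space and $G=\Isom(\U)$. For each cut modulus $F$, the sets $N_{u,v}(L)$ with $L\in F(d(u,v))$ generate at the identity a group topology $\tau_F\subseteq\tau_{st}$. Every group topology on $G$ coarser than $\tau_{st}$ equals $\tau_F$ for exactly one $F$, and $\tau_F\subseteq\tau_{F'}$ if and only if $F(r)\subseteq F'(r)$ for all $r$.}
\begin{thmx}\label{thmA}\textA\end{thmx}

In particular the lattice of these topologies depends on $\rr$ alone. Theorem \ref{thmA} decides the conjecture.

\begin{thmx}\label{thmB}
The conjecture of \cite{GN} holds for $\rr$ if and only if every cut modulus of $\rr$ is principal. It holds for finite monoids and for all the monoids $\mathcal S_b$. It fails for the non-negative part of every non-archimedean ordered abelian group. It also fails for some countable archimedean cancellative monoid, even if only Hausdorff topologies are considered.
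\end{thmx}

Theorem \ref{thmA} also yields explicit lists. The terms \emph{end} and \emph{ladder} are defined in Section \ref{sec-comp}.

\begin{thmx}\label{thmC}
The group topologies on $\Isom(\U)$ coarser than $\tau_{st}$ are as follows.
\begin{enumerate}
\item If $R$ is well ordered, or if $\op=\max$, they are in bijection with the idempotent ends of $\rr$.
\item If $\rr=\mathcal S_b$ with $S$ dense in $\R^{\geq0}$, they are $\tau_{st}$, the trivial topology, and one topology for each $\Delta\subseteq S\cap(0,b)$ such that
\[
(\Delta+S)\cap(0,b)\subseteq\Delta\subseteq\Delta+\Delta .
\]
For some countable $S$ there are continuum many.
\item If $R=\Lambda^{\geq0}$ for an ordered abelian group $\Lambda$, they are in bijection with the ladders. For $\Lambda=\Q^n$ with the lexicographic order there are exactly $\mathrm{Fib}_{2n+3}-1$ of them, that is, $4,12,33,88,\dots$
\end{enumerate}
\end{thmx}

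\subsection*{Simple structures}
Theorem B of \cite{GN} treats simple structures that are one-based, eliminate hyperimaginaries and weakly eliminate imaginaries. De la Nuez Gonz\'alez, Ghadernezhad, Marimon and Pinsker \cite[Theorem C]{NGMP} recently improved it. They classify the coarser \emph{semigroup topologies} (those making multiplication jointly continuous) when algebraic closure is locally finite and algebraic independence has independent $3$-amalgamation. We show that for $\omega$-categorical structures simplicity alone is enough.

\newcommand{\textD}{Let $\M$ be a countably infinite, simple, $\omega$-categorical structure and $G=\Aut(\M)$. Every semigroup topology on $G$ coarser than $\tau_{st}$ equals $\tau_{st}^Y$ for some $G$-invariant set $Y\subseteq\Meq$. In particular it is a group topology with a base at the identity consisting of open subgroups.}
\begin{thmx}\label{thmD}\textD\end{thmx}

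This gives a criterion for minimality in the simple case (Corollary \ref{cor-min}). The hypotheses of Theorem \ref{thmD} are not weaker than those of \cite{GN,NGMP} in every respect: those papers also cover some structures that are not $\omega$-categorical.

Section \ref{sec-ury} constructs the topologies $\tau_F$, Section \ref{sec-class} proves Theorem \ref{thmA}, and Section \ref{sec-comp} proves Theorems \ref{thmB} and \ref{thmC}. Section \ref{sec-simple}, which is independent of these, proves Theorem \ref{thmD}.

\section{Generalized Urysohn spaces and cut moduli}\label{sec-ury}

\subsection{Realizing distances}
A \emph{distance monoid} is a commutative monoid $(R,0,\op)$ with a linear order in which $0$ is least and $\op$ is non-decreasing in each variable. The usual axioms, with $\op$ in the triangle inequality, define $\rr$-metric and $\rr$-pseudometric spaces. An \emph{$\rr$-Urysohn space} is an $\rr$-metric space $\U$ in which every finite $\rr$-metric space embeds, and in which every isometry between finite subsets extends to an element of $G=\Isom(\U)$. One exists whenever $R$ is countable \cite{Con}.

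The definition implies the \emph{extension property}: a distance-preserving map into $\U$ from a subset of a finite $\rr$-pseudometric space extends to the whole space. Until the end of Section \ref{sec-class}, the letters $A,C,D$ denote non-empty finite subsets of $\U$.

The next lemma is the familiar gluing along a bi-Kat\v etov function, as used in \cite{Usp}. Call $p\colon A\times C\to R$ \emph{Lipschitz} if $p(a,c)\leq d(a,a')\op p(a',c')\op d(c',c)$ for all $a,a'\in A$ and $c,c'\in C$.

\begin{lem}\label{realize}
If $p\colon A\times C\to R$ is Lipschitz and $p\geq d$, then there is $g\in G$ with $d(a,gc)=p(a,c)$ for all $a\in A$ and $c\in C$.
\end{lem}
\begin{proof}
On $A\sqcup C$ use $d$ within each part and $p$ between the parts. Since $p\geq d$, we have $d(a,a')\leq p(a,c)\op p(a',c)$ and $d(c,c')\leq p(a,c)\op p(a,c')$. The other triangle inequalities are the Lipschitz condition. Extend the inclusion of $A$ to this pseudometric space, and extend the resulting map on $C$ to an isometry $g$.
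\end{proof}

The distance from $a$ to $b$ through $D$ is
\[
\rho_D(a,b)=\min_{x\in D}\ d(a,x)\op d(x,b).
\]
It is symmetric, Lipschitz and at least $d$, and $\rho_D(x,x)=0$ for $x\in D$. Lemma \ref{realize}, applied to $A\cup D$ and $C\cup D$, gives the independent amalgam over $D$:
\begin{equation}\label{generic}
\text{there is $k\in G_D$ with $d(a,kc)=\rho_D(a,c)$ for all $a\in A$, $c\in C$.}
\end{equation}

\subsection{The topology of a cut modulus}
We write $\NN_\tau$ for the filter of neighbourhoods of $1$ in $\tau$. The following relations are immediate:
\begin{gather}
hN_{u,v}(L)h^{-1}=N_{hu,hv}(L),\qquad N_{u,v}(L)^{-1}=N_{v,u}(L),\label{conj}\\
N_{u,w}(K)\,N_{w,v}(L)\subseteq N_{u,v}(K\op L).\label{prod}
\end{gather}
The next proposition adapts two lemmas of \cite[Section 8]{GN} to cuts.

\begin{prop}\label{faithful}
Let $F$ be a cut modulus. Then $\tau_F$ is a group topology coarser than $\tau_{st}$, and $N_{u,v}(L)\in\NN_{\tau_F}$ if and only if $L\in F(d(u,v))$.
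\end{prop}
\begin{proof}
By (M1), a generating set $N_{u,v}(L)$ contains $G_v$. By \eqref{conj} the family of generating sets is closed under conjugation and inversion. By (M3), the extension property and \eqref{prod}, each generating set contains a product of two others. This proves the first claim.

Suppose that $\bigcap_{i=1}^nN_{x_i,y_i}(L_i)\subseteq N_{u,v}(L)$, where $n\geq 1$ and $L_i\in F(d(x_i,y_i))$. We claim that $d(u,x_i)\op L_i\op d(y_i,v)\subseteq L$ for some $i$. Two applications of (M2) then give $L\in F(d(u,v))$.

If the claim fails, choose $r_i\in L_i$ with $r_i\geq d(x_i,y_i)$ and $d(u,x_i)\op r_i\op d(y_i,v)\notin L$. The function
\[
p(x,y)=\min_i\ d(x,x_i)\op r_i\op d(y_i,y)
\]
is Lipschitz and at least $d$. Realize it on $\{u,x_1,\dots,x_n\}\times\{v,y_1,\dots,y_n\}$ by some $g\in G$. Then $d(x_i,gy_i)\leq r_i$ for all $i$, while $d(u,gv)\notin L$. This is a contradiction.
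\end{proof}

\section{Classification of the coarser group topologies}\label{sec-class}

Fix a group topology $\tau\subseteq\tau_{st}$ on $G$ and write $\NN=\NN_\tau$. For $V\in\NN$ and $a,b\in\U$ define
\[
L_V(a,b)=\{r\in R\mid r\leq\rho_D(a,b)\text{ for some $D$ with }G_D\subseteq V\}.
\]
This is a cut containing $d(a,b)$. It records how far the stabilizers inside $V$ can move $b$ from $a$. We show that the sets $N_{a,b}(L_V(a,b))$ generate $\NN$. Subsection \ref{sub-small} shows that their finite intersections are small enough, and Subsection \ref{sub-large} shows that they are neighbourhoods.

\subsection{Products of stabilizers}\label{sub-small}
Our first lemma uses the construction behind the separation lemma of \cite[Section 6]{GN}.

\begin{lem}\label{join}
\leavevmode
\begin{enumerate}
\item Given $A,C,D$, there is $D'$ such that $G_{D'}\subseteq G_DG_CG_D$ and, for all $a,b\in A$,
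\[
\rho_{D'}(a,b)=\min_{c\in C}\ \rho_D(a,c)\op\rho_D(c,b).
\]
\item Given $A$ and $D_1,\dots,D_n$ with $G_{D_i}\subseteq W$, there is $D$ such that $G_D\subseteq W^{2n-1}$ and $\rho_D\geq\rho_{D_i}$ on $A\times A$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take $D'=kC$ with $k$ as in \eqref{generic}. Since $\rho_D$ is Lipschitz and at least $d$, the formula in (1) gives $\rho_{D'}\geq\rho_D$ and $\rho_{D'}\geq\rho_C$ on $A\times A$. Part (2) follows by induction, with $C$ the set obtained from $D_1,\dots,D_{n-1}$ and $D=D_n$.
\end{proof}

\begin{lem}\label{down}
If $h\in G$ and $d(a,hb)\leq\rho_D(a,b)$ for all $a,b\in A$, then $h\in G_AG_DG_AG_DG_A$.
\end{lem}
\begin{proof}
First let $g\in G$ satisfy
\begin{equation}\label{interval}
d(a,b)\leq d(a,gb)\leq\rho_D(a,b)\qquad(a,b\in A).
\end{equation}
We show that $g\in G_AG_DG_A$. Let $A'=\{a'\mid a\in A\}$ be a copy of $A$. On $A\sqcup D$ keep the distances of $\U$, and for $a,b\in A$ and $x\in D$ put
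\[
d(a',b')=d(a,b),\qquad d(a,b')=d(a,gb),\qquad d(b',x)=d(b,x).
\]
The union of any two of the three parts is a pseudometric space. For a triple $a,b',x$, the upper bound in \eqref{interval} gives $d(a,b')\leq d(a,x)\op d(x,b')$, and the lower bound gives the other two triangle inequalities. Extending the natural map from $A\sqcup D$ to $\U$, we find $k\in G_D$ with $d(a,kb)=d(a,gb)$ for all $a,b\in A$. Some element of $G_A$ then sends $kb$ to $gb$ for all $b\in A$, so $g\in G_AkG_A$.

Now let $h$ be as in the statement. The function $p(z,c)=\max\{d(z,c),d(z,hc)\}$ on $(A\cup hA)\times A$ is Lipschitz and at least $d$. Realize it by $g\in G$. For $a,c\in A$ we have
\[
d(a,gc)=\max\{d(a,c),d(a,hc)\},\qquad d(a,h^{-1}gc)=\max\{d(c,ha),d(a,c)\}.
\]
So both $g$ and $h^{-1}g$ satisfy \eqref{interval}, and $h=g(h^{-1}g)^{-1}$ lies in $(G_AG_DG_A)^2$.
\end{proof}

\begin{prop}\label{small}
For every $V\in\NN$ there are $A$ and $W\in\NN$ with $\bigcap_{a,b\in A}N_{a,b}(L_W(a,b))\subseteq V$.
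\end{prop}
\begin{proof}
Choose $V_1\in\NN$ with $V_1^5\subseteq V$, then $A$ with $G_A\subseteq V_1$, then $W\in\NN$ with $W^{2|A|^2}\subseteq V_1$. Let $h$ lie in the intersection. For each $a,b\in A$ there is $D_{ab}$ with $G_{D_{ab}}\subseteq W$ and $d(a,hb)\leq\rho_{D_{ab}}(a,b)$. By Lemma \ref{join}(2) there is a single $D$ with $G_D\subseteq V_1$ and $d(a,hb)\leq\rho_D(a,b)$ for all $a,b\in A$. Lemma \ref{down} gives $h\in V_1^5$.
\end{proof}

\subsection{Splitting and parallelograms}\label{sub-large}

\begin{lem}\label{split}
For all $V\in\NN$ and $a,b\in\U$ there are $W\in\NN$ and $c\in\U$ such that
\[
L_W(a,c)\op L_W(c,b)\subseteq L_V(a,b).
\]
\end{lem}
\begin{proof}
Choose $V_1\in\NN$ with $V_1^3\subseteq V$, then $C$ with $G_C\subseteq V_1$, then $W\in\NN$ with $W^{4|C|}\subseteq V_1$. Suppose that no $c\in C$ works. Then for each $c\in C$ there are $D_c,D'_c$ whose stabilizers lie in $W$ and such that $\rho_{D_c}(a,c)\op\rho_{D'_c}(c,b)\notin L_V(a,b)$. Lemma \ref{join}(2), applied on $C\cup\{a,b\}$, gives $D$ with $G_D\subseteq V_1$ and
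\[
\rho_D(a,c)\op\rho_D(c,b)\notin L_V(a,b)\qquad\text{for all }c\in C.
\]
Lemma \ref{join}(1) now gives $D'$ with $G_{D'}\subseteq V$ and $\rho_{D'}(a,b)\notin L_V(a,b)$. This contradicts the definition of $L_V(a,b)$.
\end{proof}

The next lemma passes from stabilizers to arbitrary small isometries. Since $\rr$ need not be cancellative, we cannot subtract distances. Instead we use two routes to $b$ that cover the same two lengths in opposite orders, and show that one of them stays short.

\begin{lem}\label{para}
Let $W\in\NN$ and $a,b,c\in\U$. Put $K=L_W(a,c)$ and $L=L_W(c,b)$. Then $N_{a,b}(K\op L)\in\NN$.
\end{lem}
\begin{proof}
Let $s=d(a,c)$ and $t=d(c,b)$. Choose a symmetric $W_1\in\NN$ with $W_1^3\subseteq W$, and $C$ with $G_C\subseteq W_1$. For $g\in W_1$ we have $G_{gC}=gG_Cg^{-1}\subseteq W$. Hence
\begin{equation}\label{through}
\rho_{gC}(a,c)\in K\quad\text{and}\quad\rho_{gC}(c,b)\in L\qquad(g\in W_1).
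\end{equation}
By homogeneity and \eqref{generic} with $D=\{b\}$, there is $h\in G$ such that $hc=b$ and, writing $c'=ha$ and $C'=hC$,
\begin{equation}\label{indep}
d(x,x')=d(x,b)\op d(b,x')\qquad(x\in C\cup\{c\},\ x'\in C'\cup\{c'\}).
\end{equation}
Thus $d(c',b)=s$ and $d(c,c')=s\op t$. By the extension property there is a point $a^*$ with
\[
d(a^*,c)=s,\qquad d(a^*,c')=t,\qquad d(a^*,b)=d(a,b).
\]
Indeed, the triples $a^*,c,b$ and $a^*,c',b$ have the same side lengths as $a,c,b$, and $a^*,c,c'$ has side lengths $s,t,s\op t$. By \eqref{conj} it suffices to prove that $W_1\cap hW_1h^{-1}\subseteq N_{a^*,b}(K\op L)$.

Let $g\in W_1\cap hW_1h^{-1}$. Applying \eqref{through} to $g$ and to $h^{-1}gh$, we get $\rho_{gC}(c,b)\in L$ and $\rho_{gC'}(c',b)\in K$. So there are $x\in C$ and $x'\in C'$ for which the distances
\[
\alpha=d(c,gx),\quad\beta=d(gx,b),\quad\alpha'=d(c',gx'),\quad\beta'=d(gx',b)
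\]
satisfy $t\leq\alpha\op\beta\in L$ and $s\leq\alpha'\op\beta'\in K$. Put $y=d(x,b)$ and $y'=d(x',b)$. By \eqref{indep},
\[
y\op y'=d(gx,gx')\leq\beta\op\beta'.
\]
If $y\leq\beta$, the route $a^*,c,gx,gb$ gives
\[
d(a^*,gb)\leq s\op\alpha\op y\leq\alpha'\op\beta'\op\alpha\op\beta .
\]
If $\beta<y$, the route $a^*,c',gx',gb$ gives
\[
d(a^*,gb)\leq t\op\alpha'\op y'\leq\alpha\op\beta\op\alpha'\op y'\leq\alpha\op\alpha'\op y\op y'\leq\alpha\op\alpha'\op\beta\op\beta'.
\]
In both cases $d(a^*,gb)\in K\op L$.
\end{proof}

Lemmas \ref{split} and \ref{para} together give the following.

\begin{cor}\label{large}
$N_{a,b}(L_V(a,b))\in\NN$ for all $V\in\NN$ and $a,b\in\U$.
\end{cor}

\subsection{Proof of Theorem \ref{thmA}}

\begin{thm*}[\ref{thmA}]\textA\end{thm*}
\begin{proof}
Proposition \ref{faithful} gives everything except the existence of $F$ for a given $\tau$. For $r=d(a,b)$ define
\[
F(r)=\{L\mid N_{a,b}(L)\in\NN\}.
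\]
By \eqref{conj} this does not depend on the choice of $a,b$. By Corollary \ref{large}, $L_V(a,b)\in F(d(a,b))$ for all $V\in\NN$. By Proposition \ref{small}, the sets $N_{a,b}(L)$ with $L\in F(d(a,b))$ therefore generate $\NN$. It remains to check that $F$ is a cut modulus.

Condition (M1) holds because neighbourhoods contain $1$. Condition (M2) follows from the inclusion $N_{w,b}(L)\subseteq N_{a,b}(d(a,w)\op L)$. For (M3), let $L\in F(d(a,b))$ and $V=N_{a,b}(L)$. If $G_D\subseteq V$, then $\rho_D(a,b)\in L$ by \eqref{generic}. So $L_V(a,b)\subseteq L$. Lemma \ref{split} gives $W$ and $c$ with $L_W(a,c)\op L_W(c,b)\subseteq L$, and the two summands belong to $F(d(a,c))$ and $F(d(c,b))$.
\end{proof}

\section{Computing cut moduli}\label{sec-comp}

\subsection{Ends}
An \emph{end} is a non-empty family of cuts closed under passing to larger cuts. We order the ends linearly by reverse inclusion, so that infima are unions. The sum $E\op E'$ is the end generated by the cuts $K\op K'$ with $K\in E$ and $K'\in E'$. We identify a cut, and hence an element of $R$, with the end that it generates. If $R\setminus L$ is non-empty and has no least element, $L^+$ denotes the end of all cuts properly containing $L$.

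An end with intersection $L$ is either $L$ or $L^+$. Consequently a cut modulus is principal if and only if none of its values is a proper cut without a maximum. An end $E$ is \emph{idempotent} if $E\op E=E$. The intersection of an idempotent end is closed under $\op$.

\begin{lem}\label{simplify}
A map $F$ from $R$ to the ends is a cut modulus if and only if:
\begin{enumerate}[(i)]
\item $F$ is non-decreasing and $F(r)\geq r$ for all $r$;
\item $F(r\op s)\leq r\op F(s)$ for all $r,s$;
\item $F(r)\geq\inf\{F(s)\op F(t)\mid s,t\leq r\leq s\op t\}$ for all $r$.
\end{enumerate}
In that case $F(0)$ is idempotent and $F(0)\leq F(r)\leq r\op F(0)$. For every idempotent end $E$, the map $r\mapsto r\op E$ is a cut modulus.
\end{lem}
\begin{proof}
Conditions (i)--(iii) imply (M1)--(M3) directly. For the converse, the main point is that a cut modulus is non-decreasing. Let $L\in F(r)$ and take $s,t,K,K'$ as in (M3), with $s\leq t$. Then $L\supseteq K\op s$, and $K\op s\in F(0)$ by (M2) for the triangle $(0,s,s)$. Thus $F(r)\subseteq F(0)$ for every $r$.

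Now let $r'\leq r$. If $t\leq r'\op s$, then $(r',s,t)$ is a triangle and $L\supseteq s\op K'\in F(r')$. Otherwise $r'<t$. As $K\in F(s)\subseteq F(0)$, we get $L\supseteq r'\op K\in F(r')$. This proves (i). Condition (ii) is a case of (M2). Condition (iii) follows from (M3) and (i) on replacing $s,t$ by $\min\{s,r\}$ and $\min\{t,r\}$.

Idempotence of $F(0)$ is (iii) for $r=0$, and the two bounds come from (i) and (ii). For $r\mapsto r\op E$, condition (iii) is witnessed by $(s,t)=(r,0)$, and the others are clear.
\end{proof}

\begin{rem}\label{arch}
If $\rr$ is archimedean, the only cuts closed under $\op$ are $\{0\}$ and $R$. So $F(0)$ is $0$, $R$ or $0^+$, the last being possible only if $0^+$ exists and is idempotent. In these cases $\tau_F$ is respectively $\tau_{st}$, trivial, or at least as fine as $\tau_m$. This recovers \cite[Theorem C]{GN}.
\end{rem}

\subsection{Proof of Theorem \ref{thmC}}
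By Theorem \ref{thmA} it suffices to list the cut moduli.

\subsubsection*{Well ordered and ultrametric monoids}
We show that $F(r)=r\op F(0)$. Let $L\in F(r)$. By (iii), $L\supseteq K\op K'$ with $K\in F(s)$, $K'\in F(t)$ and $s\leq t\leq r\leq s\op t$. If $t=r$, which is automatic when $\op=\max$, then $L\supseteq r\op K$ and $K\in F(0)$. If $t<r$ and $R$ is well ordered, then by induction $K\supseteq s\op K_0$ for some $K_0\in F(0)$, so $L\supseteq s\op t\op K_0\supseteq r\op K_0$. This proves part (1).

\subsubsection*{Monoids of real numbers}
Let $\rr=\mathcal S_b$ with $S$ dense. By Remark \ref{arch} we need only consider $F(0)=0^+$. For $r<b$, density gives $r\op0^+=r^+$, so $F(r)\in\{r,r^+\}$. If $b$ is finite, $F(b)=b$. Thus $F$ is determined by
\[
\Delta=\{r<b\mid F(r)=r\}\subseteq S\cap(0,b).
\]
Any map of this form satisfies (i). Condition (ii) says exactly that $(\Delta+S)\cap(0,b)\subseteq\Delta$. Condition (iii) for $r\notin\Delta$ is witnessed by $(r,0)$. For $r\in\Delta$ it says that $r=s+t$ for some $s,t\in\Delta$. This gives the list in part (2).

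Let $S$ consist of the non-negative rational combinations of positive reals $a_0,a_1,\dots$ that are linearly independent over $\Q$, and let $b=\infty$. For each set $J$ of indices, the elements in which some $a_j$ with $j\in J$ occurs form an admissible $\Delta$. This gives continuum many topologies.

Note that a non-empty admissible $\Delta$ has arbitrarily small elements. If $S$ is the non-negative part of a group, this forces $\Delta=S\cap(0,b)$, and we recover the four topologies of \cite[Theorem D]{GN}.

\subsubsection*{Ordered abelian groups}
Let $R=\Lambda^{\geq0}$, and write $[r]$ for the archimedean class of $r$, with $[0]=\{0\}$. The idempotent ends are the non-negative parts $I$ of convex subgroups, together with $I^+$ when the corresponding quotient of $\Lambda$ is non-trivial and has no least positive element. The following definition modifies the ladders of \cite[Section 8]{GN}.

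\begin{defn}
A \emph{ladder} is a map $\gamma$ from $R$ to the idempotent ends such that:
\begin{enumerate}[(L1)]
\item $\gamma$ is non-increasing and constant on archimedean classes;
\item if $\gamma(r)<\gamma(0)$, then $\gamma(0)\leq r$;
\item if $r>0$ and no $s\in[r]$ satisfies $2s\leq r$, then $\gamma(r)=\inf\{\gamma(s)\mid[s]<[r]\}$.
\end{enumerate}
\end{defn}

We claim that the cut moduli are the maps $F(r)=r\op\gamma(r)$ with $\gamma$ a ladder. Adding $r$ is an order isomorphism from the ends onto the ends $\geq r$. So any $F$ with $F(r)\geq r$ has this form for a unique end-valued map $\gamma$. Condition (ii) says that $\gamma$ is non-increasing, and monotonicity of $F$ says that
\begin{equation}\label{mono}
\gamma(s)\leq r\op\gamma(r+s)\qquad(r,s\in R).
\end{equation}
Given these, (iii) says that $\gamma(r)\geq\inf\{\gamma(s)\op\gamma(t)\mid s+t=r\}$. The right side is at least $\gamma(r)\op\gamma(r)$, and the sum of two idempotents is the larger one. Hence (iii) holds if and only if all values of $\gamma$ are idempotent and
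\begin{equation}\label{half}
\gamma(r)=\inf\{\gamma(s)\mid2s\leq r\}\qquad(r\in R).
\end{equation}
Iterating \eqref{half} gives $\gamma(r)=\inf\{\gamma(s)\mid2^ns\leq r\}$. So $\gamma(r)\geq\gamma(r')$ whenever $r\leq2^nr'$, and (L1) follows. Under (L1), condition \eqref{half} is equivalent to (L3).

It remains to see that \eqref{mono} is equivalent to (L2) when (L1) holds and the values are idempotent. Assume \eqref{mono} and let $\gamma(r)<\gamma(0)$. We have $\gamma(0)\leq r\op\gamma(r)$. This excludes $r\leq\gamma(r)$, so $\gamma(0)\leq2r$, and idempotence gives $\gamma(0)\leq r$. Conversely, assume (L2). If $\gamma(r+s)=\gamma(s)$, then \eqref{mono} is clear. Otherwise $[r+s]=[r]$, so $\gamma(r)<\gamma(s)\leq\gamma(0)$, and (L2) gives $\gamma(s)\leq r$. This proves the claim.

For $\Lambda=\Q^n$ there are $n$ non-zero classes, (L3) is vacuous, and the idempotents are
\[
I_0<I_0^+<I_1<I_1^+<\dots<I_n=R .
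\]
Number them from $0$ to $2n$. Suppose that $\gamma(0)$ has number $j$, and let $k=\lfloor j/2\rfloor$. By (L2), $\gamma$ equals $\gamma(0)$ on the lowest $k$ non-zero classes. On the other $n-k$ classes it is any non-increasing sequence of idempotents $\leq\gamma(0)$, which leaves $\binom{n-k+j}{j}$ choices. The total is
\[
\sum_{k=0}^{n}\binom{n+k}{2k}+\sum_{k=0}^{n-1}\binom{n+k+1}{2k+1}=\mathrm{Fib}_{2n+1}+\mathrm{Fib}_{2n+2}-1=\mathrm{Fib}_{2n+3}-1,
\]
where $\mathrm{Fib}_1=\mathrm{Fib}_2=1$. This proves part (3).\qed

\subsection{Proof of Theorem \ref{thmB}}
A modulus of continuity in the sense of \cite{GN} assigns to each $r$ a final segment $f(r)$ of $R$, non-empty if $R$ has a maximum. Its axioms are (M1)--(M3) with elements of $R$ in place of cuts. The topology $\tau_f$ is generated by the sets $N_{u,v}([0,x])$ with $x\in f(d(u,v))$.

Given $f$, the families $F(r)=\{R\}\cup\{L\mid L\cap f(r)\neq\emptyset\}$ form a principal cut modulus with $\tau_F=\tau_f$. Given a principal $F$, the sets $f(r)=\{x\mid[0,x]\in F(r)\}$ form a modulus of continuity with $\tau_f=\tau_F$. By uniqueness in Theorem \ref{thmA}, $\tau_F$ has the conjectured form if and only if $F$ is principal. This proves the first assertion.

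If $R$ is finite, all cuts are principal. If $\rr=\mathcal S_b$, then $0^+$ can be idempotent only when $S$ is dense. Remark \ref{arch} and the proof of Theorem \ref{thmC}(2) show that $F(r)$ is always $r$, $r^+$ or $R$. So the conjecture holds in these cases.

If $\Lambda$ is not archimedean, let $I$ be the non-negative part of a proper non-zero convex subgroup. The cut modulus $r\mapsto r\op I$ is not principal, since $I$ is a proper cut without a maximum.

Finally, let $R=\{0\}\cup(\Q_{>0}\times\Z)$, with the addition and lexicographic order of $\Q\times\Z$. This monoid is countable, archimedean and cancellative. For $q\in\Q_{>0}$ let $L_q$ be the cut of all elements with first coordinate at most $q$, and set
\[
F(0)=0^+,\qquad F(q,n)=L_q .
\]
Condition (i) is clear. Condition (ii) holds because $(q,n)\op L_{q'}=L_{q+q'}$ and $L_q\leq(q,n)\op0^+$. Condition (iii) holds because $0^+$ is idempotent, $(q,n)=(q/2,n)+(q/2,0)$ and $L_{q/2}\op L_{q/2}=L_q$; both summands here are less than $(q,n)$. So $F$ is a cut modulus. It is not principal, since $L_q$ has no maximum. The topology $\tau_F$ is Hausdorff because $F(0)=0^+$.\qed

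\section{Simple structures}\label{sec-simple}

Let $\M$ be countably infinite and $\omega$-categorical, with theory $T$ and monster model $\C$, and let $G=\Aut(\M)$. We work in $T^{\mathrm{eq}}$ and regard finite tuples as single imaginaries. We use the following consequences of $\omega$-categoricity without comment. Each sort has finitely many types over a finite set, and relations invariant over a finite set are definable over it. The structure $\M$ is $\omega$-saturated, and elements of $\Meq$ with the same type are conjugate under $G$.

Fix a semigroup topology $\tau\subseteq\tau_{st}$ on $G$. It is determined by its filter $\NN$ of neighbourhoods of $1$, which is invariant under conjugation. Each $V\in\NN$ contains some $G_a$ with $a\in\Meq$, and contains $W^2$ for some $W\in\NN$.

\subsection{Topologies and types}
We encode $\tau$ by a partial type, following the approach of \cite{Usp,BT} and \cite[Section 10]{GN}. For $a\in\Meq$ put
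\[
Q_a=\bigcap_{V\in\NN}G_aVG_a .
\]
The double coset $G_agG_a$ and the type $\tp(a,ga)$ determine each other. So there is a formula $\varphi_a(x,y)$, implying that $x$ and $y$ realize $\tp(a)$, such that $g\in Q_a$ if and only if $\varphi_a(a,ga)$ holds.

By an \emph{embedding} we mean an elementary map $e\colon\Meq\to\C^{\mathrm{eq}}$. The inclusion is denoted by $\iota$, and any two embeddings are conjugate under $\Aut(\C)$. We abbreviate $\varphi_a(ea,e'a)$ to $\varphi_a[e,e']$, and write $e\preceq e'$ if $\varphi_a[e,e']$ holds for all $a$. This relation is type-definable over $\emptyset$.

\begin{lem}\label{types}
\leavevmode
\begin{enumerate}
\item The sets $Q_a$ form a base of $\NN$.
\item For every $a$ there is $a_1$ such that $\varphi_{a_1}[e,e']$ and $\varphi_{a_1}[e',e'']$ imply $\varphi_a[e,e'']$. In particular $\preceq$ is a preorder.
\item If $e\preceq e'$ and $h\in G$, then $eh\preceq e'h$.
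\item If $g\in Q_a$, then $(a,ga)\equiv(a,ea)$ for some $e\succeq\iota$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) There are finitely many double cosets of $G_a$, so $Q_a=G_aVG_a$ for some $V\in\NN$. Hence $Q_a\in\NN$. Also $Q_a\subseteq W^3$ whenever $G_a\subseteq W\in\NN$.

(2) Choose $a_1$ with $Q_{a_1}^2\subseteq Q_a$ and put $u=(a,a_1)$. Take $g,g'\in G$ with $(eu,e'u,e''u)\equiv(u,gu,gg'u)$. Then $g,g'\in Q_{a_1}$, so $gg'\in Q_a$.

(3) We have $Q_{ha}=hQ_ah^{-1}$, so $\varphi_{ha}$ and $\varphi_a$ are equivalent formulas.

(4) Given $a_1,\dots,a_n$, the definition of $Q_a$ provides $g'\in Q_{a_1}\cap\dots\cap Q_{a_n}$ with $(a,g'a)\equiv(a,ga)$. Thus $\iota g'$ satisfies the required condition together with $\varphi_{a_i}[\iota,\iota g']$ for all $i\leq n$. Now apply compactness.
\end{proof}

\subsection{Symmetry and canonical bases}
From now on $T$ is simple. We use the basic properties of forking independence $\ind$, also for hyperimaginaries, and the following results. See \cite{Wag} for an account of (2)--(5).

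\begin{fact}\label{facts}
\leavevmode
\begin{enumerate}
\item \cite{She} $T$ does not have $\mathrm{SOP}_3$. That is, if $\theta(u_i,u_j)$ holds for all $i<j<\omega$, then $\theta(x,y)\wedge\theta(y,z)\wedge\theta(z,x)$ is consistent.
\item \cite{Kim} Forking equals dividing. A partial type over $B$ that does not fork over $A\subseteq B$ extends to a complete type over $B$ that does not fork over $A$.
\item \cite{KP} The local ranks $D(\,\cdot\,,\psi,k)$ are finite, invariant and monotone, and the rank of a type is the least rank of a formula in it. For $A\subseteq B$, we have $x\ind_AB$ if and only if $\tp(x/A)$ and $\tp(x/B)$ have the same local ranks.
\item \cite{HKP} A type $\tp(x/M)$ has a canonical base. This is a hyperimaginary $c\in\dcl(M)$ with $x\ind_cM$, and $c\in\bdd(B)$ whenever $x\ind_MB$ and $x\ind_BM$.
\item \cite{KP} Suppose that $a_1\ind_Ba_2$, that $x_i\ind_Ba_i$ for $i=1,2$, and that $x_1,x_2$ have the same Lascar strong type over $B$. Then $\tp(x_1/Ba_1)\cup\tp(x_2/Ba_2)$ is consistent.
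\end{enumerate}
\end{fact}

\begin{lem}\label{sym}
The relation $\preceq$ is symmetric. Hence each $Q_a$ is symmetric and $\tau$ is a group topology.
\end{lem}
\begin{proof}
Suppose that $e\preceq e'$ and $\neg\varphi_a[e',e]$. Choose $a_1$ for $a$, and then $a_2$ for $a_1$, as in Lemma \ref{types}(2). Take embeddings $e_0,e_1,\dots$ with $(e_i,e_{i+1})\equiv(e,e')$, and let $i<j$. Then $e_i\preceq e_j$. Also $\neg\varphi_{a_1}[e_j,e_i]$, since otherwise $e_{i+1}\preceq e_j$ would give $\varphi_a[e_{i+1},e_i]$. So the condition
\[
\theta[f,f']:\qquad\varphi_{a_2}[f,f']\wedge\neg\varphi_{a_1}[f',f]
\]
holds for $(e_i,e_j)$ whenever $i<j$. By the choice of $a_2$ it has no cycle of length three. Viewed as a formula on realizations of $\tp(a_1,a_2)$, it contradicts Fact \ref{facts}(1). The second assertion follows from Lemma \ref{types}(4) and (1).
\end{proof}

We now write $\sim$ for the equivalence relation $\preceq$. We do not assume that $T$ eliminates hyperimaginaries. The following special case, a variant of \cite[Proposition 2.8]{PW}, is all that we need.

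\begin{lem}\label{hyper}
If $a$ is an imaginary and $c\in\bdd(a)$ is a hyperimaginary, then $\bdd(c)=\bdd(b)$ for some imaginary $b$.
\end{lem}
\begin{proof}
Choose $a_1\equiv_ca$ with $a_1\ind_ca$, and put $u=(a,a_1)$. Then $\bdd(c)=\bdd(a)\cap\bdd(a_1)$, so $\Aut(\C/u)$ preserves $\bdd(c)$ setwise. Choose $\sigma\in\Aut(\C/c)$ with $\sigma u\ind_cu$, and let $H$ be generated by $\sigma$ and $\Aut(\C/u)$. Declare $gu$ and $g'u$ equivalent when $gH=g'H$. This is an invariant, hence definable, equivalence relation on the conjugates of $u$. The class $b$ of $u$ is an imaginary with stabilizer $H$. Since $H$ preserves $\bdd(c)$, we have $c\in\bdd(b)$. Since $b\in\dcl(u)\cap\dcl(\sigma u)$, we have $b\in\bdd(c)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
In the next proposition, invariance under $G_a$ forces a canonical base into $\bdd(a)$, where Lemma \ref{hyper} applies. The comparison of ranks is modelled on the construction of canonical bases in \cite{HKP}. The last step is the zigzag argument of \cite[Section 4]{GN}.

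\begin{prop}\label{key}
For every $a\in\Meq$ there is $b\in\Meq$ such that $G_b\subseteq Q_a^4$ and $Vb$ is finite for some $V\in\NN$.
\end{prop}
\begin{proof}
\emph{Step 1: a type of maximal rank that does not fork over $a$.}
The set $\Sigma=\{\tp(ea/M)\mid e\sim\iota\}$ is non-empty and closed. It is also $G_a$-invariant. Indeed, if $g\in G_a$ extends to $\hat g\in\Aut(\C)$ and $e\sim\iota$, then $\hat geg^{-1}\sim\iota$ by Lemma \ref{types}(3), and $\hat geg^{-1}a=\hat gea$.

There are only countably many local ranks in the sort of $a$; list them as $D_0,D_1,\dots$ Put $\Sigma_0=\Sigma$, and let $\Sigma_{i+1}$ be the subset of $\Sigma_i$ on which $D_i$ is maximal. By Fact \ref{facts}(3) and compactness, $\Sigma_\infty=\bigcap_i\Sigma_i$ is non-empty, closed and $G_a$-invariant. It consists of the types in $\Sigma$ whose sequence of ranks is lexicographically greatest.

Let $\pi$ be the set of formulas common to all types in $\Sigma_\infty$. Suppose that some $\psi(x,m)\in\pi$ divides over $a$. By $\omega$-saturation, finitely many of its $G_a$-conjugates are jointly inconsistent. This is impossible, as they all lie in $\pi$. By Fact \ref{facts}(2), some type in $\Sigma_\infty$ does not fork over $a$. So there is $e'\sim\iota$ such that $a'=e'a$ satisfies
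\[
\tp(a'/M)\in\Sigma_\infty\qquad\text{and}\qquad a'\ind_aM .
\]
The canonical base $c$ of $\tp(a'/M)$ lies in $\bdd(a)$. By Lemma \ref{hyper} it is interbounded with an imaginary $b_0\in\acl(a)\subseteq\Meq$, and $a'\ind_{b_0}M$.

Equality of Lascar strong types over $b_0$, in the sort of $a$, is a bounded $b_0$-invariant equivalence relation. So it is definable and has finitely many classes. Let $b$ code $b_0$ together with the class of $a$. Then $b\in\acl(b_0)\subseteq\Meq$.

\emph{Step 2: $Vb$ is finite for some $V$.}
Let $e\sim\iota$. We claim that $b\in e(\Meq)$. After conjugating $e$ over $M$, we may assume that $a'\ind_Me(M)$. For every $i$ we then have
\[
D_i(a'/e(M))\geq D_i(a'/M\cup e(M))=D_i(a'/M).
\]
Since $e'\sim e$, an automorphism taking $e$ to $\iota$ takes $\tp(a'/e(M))$ to a type in $\Sigma$. By lexicographic maximality all these inequalities are equalities. Hence $a'\ind_{e(M)}M$. By Fact \ref{facts}(4), $c\in\bdd(e(M))$, and so $b\in\acl(e(M))=e(\Meq)$. This proves the claim.

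Again let $e\sim\iota$, and choose $\sigma\in\Aut(\C)$ with $\sigma e=\iota$. Then $\sigma\iota\sim\iota$, so the claim gives $b\in\sigma(\Meq)$. Therefore $eb=\sigma^{-1}b\in\Meq$. The set $O=\{eb\mid e\sim\iota\}$ is thus type-definable and contained in the small set $\Meq$, so it is finite. Let $u$ be a tuple listing $b$ and the elements of $O$. Lemma \ref{types}(4) gives $Q_ub\subseteq O$.

\emph{Step 3: $G_b\subseteq Q_a^4$.}
Suppose that $a_1\ind_{b_0}a_2$ and that both $a_i$ have the Lascar strong type of $a$ over $b_0$. Write $a_i=\sigma_ia$, where $\sigma_i$ is a Lascar strong automorphism over $b_0$. Fact \ref{facts}(5), applied to $x_i=\sigma_ia'$, gives $x$ with $(a_1,x)\equiv(a_2,x)\equiv(a,a')$. In particular $\varphi_a(a_1,x)$ and $\varphi_a(a_2,x)$ hold.

Now let $g\in G_b$. Then $ga$ has the Lascar strong type of $a$ over $b_0$. Choose $a''$ with this Lascar strong type and $a''\ind_{b_0}(a,ga)$. The previous paragraph gives a sequence $a,x,a'',x^*,ga$ in which consecutive terms satisfy the symmetric formula $\varphi_a$. By $\omega$-saturation there is such a sequence in $\Meq$. Write it as $g_0a,\dots,g_4a$ with $g_0=1$ and $g_4=g$. Then $g_i^{-1}g_{i+1}\in Q_a$ for each $i<4$, so $g\in Q_a^4$.
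\end{proof}

\begin{thm*}[\ref{thmD}]\textD\end{thm*}
\begin{proof}
Let $Y=\{y\in\Meq\mid G_y\in\NN\}$. This set is $G$-invariant, and $\tau_{st}^Y\subseteq\tau$. Given $V\in\NN$, we must find $y\in Y$ with $G_y\subseteq V$.

Choose $a$ with $Q_a^5\subseteq V$, and $b$ as in Proposition \ref{key}. Among the neighbourhoods $W\subseteq Q_a$, choose one for which $O=Wb$ is finite and of least size. Take $W_1\in\NN$ with $W_1^2\subseteq W$. Then $W_1b=O$ by minimality, so $W_1O\subseteq O$. Thus $W_1\subseteq G_y$, where $y\in\Meq$ codes the finite set $O$, and $y\in Y$. Since $b\in O$, we have $G_yb\subseteq O=Wb$. Therefore $G_y\subseteq WG_b\subseteq Q_a^5\subseteq V$.
\end{proof}

Parts (2) and (3) below are the $\omega$-categorical case of \cite[Theorem B]{GN}, without one-basedness or elimination of hyperimaginaries.

\begin{cor}\label{cor-min}
Let $\M$ and $G$ be as in Theorem \ref{thmD}.
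\begin{enumerate}
\item $\tau_{st}$ is minimal if and only if $M\subseteq\dcl(Y)$ for every invariant $Y\subseteq\Meq$ on which $G$ acts faithfully.
\item If $\M$ weakly eliminates imaginaries and $G$ is transitive, then $\tau_{st}$ is minimal, even among $T_0$ semigroup topologies.
\item If $\M$ weakly eliminates imaginaries and singletons are algebraically closed in $M$, then every semigroup topology coarser than $\tau_{st}$ is $\tau_{st}^X$ for some invariant $X\subseteq M$.
\end{enumerate}
\end{cor}
\begin{proof}
The group topology $\tau_{st}^Y$ is $T_0$, equivalently Hausdorff, if and only if $G$ acts faithfully on $Y$. It equals $\tau_{st}$ if and only if $M\subseteq\dcl(Y)$. This proves (1).

For (2) and (3), write $\tau=\tau_{st}^Y$ and put $X=M\cap\acl(Y)$. Weak elimination of imaginaries gives $Y\subseteq\dcl(X)$, so $\tau\subseteq\tau_{st}^X$.

In (2), let $\tau$ be $T_0$. Then $X\neq\emptyset$, so $X=M$ and $\acl(Y)=\Meq$. Every automorphism of $\C$ fixing $Y$ pointwise therefore restricts to an element of $G$, which is trivial by faithfulness. Hence $M\subseteq\dcl(Y)$ and $\tau=\tau_{st}$.

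In (3), let $x\in X$. Some $Vx$ with $V\in\NN$ is finite. So $O=\bigcap_{V\in\NN}Vx$ is finite and equals $Wx$ for some $W\in\NN$. Since $\NN$ is invariant under conjugation, $O$ is $G_x$-invariant. Hence $O\subseteq M\cap\acl(x)=\{x\}$ and $G_x\in\NN$. Thus $\tau=\tau_{st}^X$.
\end{proof}

Simplicity cannot just be dropped: $(\Q,<)$ is transitive and eliminates imaginaries, but its automorphism group is not minimal (see \cite{BT,GN}). We leave two questions open.

\begin{question}
Does Theorem \ref{thmD} hold for $\omega$-categorical $\mathrm{NSOP}_1$ structures?
\end{question}

\begin{question}
Let $\U$ be a generalized Urysohn space. Is every semigroup topology on $\Isom(\U)$ coarser than $\tau_{st}$ a group topology?
\end{question}

\end{document}
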